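\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{A short proof of the limit theorem for the number of collisions in simple $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Gnedin, Iksanov and M\"ohle found all limit laws, and a
criterion of convergence, for the number of collisions $X_n$ in a
$\Lambda$-coalescent whose measure $x^{-2}\Lambda({\rm d}x)$ is
finite and has a logarithmic moment. We give a short proof of
their theorem. Two first moment estimates show that $X_n$ stays
within bounded $L^1$-distance of the time at which a random walk
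passes the level $\log n$. This reduces the theorem to classical
renewal theory. The proof uses no regenerative compositions,
poissonization or key renewal theorem, and it needs no non-lattice
assumption. We also correct the centering in the $1$-stable case.
\end{abstract}

\section{Introduction}\label{intro}

In the coalescent with multiple collisions of Pitman \cite{Pit}
and Sagitov \cite{Sag}, any given $k$ out of $m$ existing
particles fuse into one at rate
\begin{equation}\label{rates}
\lambda_{m,k}=\int x^k(1-x)^{m-k}\,\nu({\rm d}x),\qquad 2\le k\le m.
\end{equation}
The coalescent is called {\it simple} if the measure
$\nu({\rm d}x)=x^{-2}\Lambda({\rm d}x)$ is finite. Let $X_n$ be
the {\it number of collisions} that it takes to reduce $n$
particles to one. For simple coalescents, Gnedin, Iksanov and
M\"ohle \cite[Theorem 3.1]{GIMoe} determined when $X_n$ has a
limit law after centering and scaling, and showed that this law is
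normal, stable or Mittag-Leffler. The purpose of this paper is to
give a direct proof of their result (Theorem \ref{main} below).

The proof in \cite{GIMoe} compares the coalescent with a process
of annihilating particles, which is a form of the occupancy scheme
known as the Bernoulli sieve. It relies on limit theorems from
\cite{GINR} for the numbers of occupied, empty and singly occupied
boxes. These in turn rest on poissonization, the key renewal
theorem and depoissonization. Gnedin, Iksanov and Marynych
\cite{dust} refined the comparison by estimating solutions of
recursions. Together with the theory of perturbed random walks
from \cite{sieve}, this covers measures $\nu$ that are not
considered here. The same route leads to functional limit theorems
\cite{AIM,spectrum}. Alsmeyer and Marynych \cite{AM} compare the
absorption time of a general decreasing Markov chain with a
renewal process, through a recursion for minimal $L^p$-distances.
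They obtain sufficient conditions of convergence when the steps
have finite mean, given a rate of convergence for the first
decrement of the chain. A pathwise approximation of the number of
particles in terms of a subordinator is found in \cite{KSW}.

We stop the coalescent when the underlying random walk passes
$\log n$. The difference between $X_n$ and this passage time is
then controlled by the number of earlier steps without a collision
and the number of particles left. One elementary inequality bounds
the means of both. This is Lemma \ref{L1}, and it is all that we
need to know about the coalescent. As in the earlier proofs, the
limit laws themselves come from the classical theory of passage
times. A reader who accepts that theory can stop after Section
\ref{NrCol}. In Section \ref{Passage} we derive it from textbook
facts, both for completeness and because the constants in
\cite{GIMoe} need a correction when the stable index is $1$.

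Throughout, $\nu$ is a probability measure on $(0,1)$ which is not
a point mass and satisfies
\begin{equation}\label{logmom}
\theta:=\int_{(0,1)}|\log x|\,\nu({\rm d}x)<\infty.
\end{equation}
These are the assumptions of \cite{GIMoe}, with the non-lattice
condition weakened to non-degeneracy. The total mass of $\nu$ has
no effect on the law of $X_n$.

\section{Random walk and a coupling}\label{Coupling}

We use Pitman's construction \cite{Pit}. Let
$\eta,\eta_1,\eta_2,\ldots$ be iid, with $1-\eta$ distributed
according to $\nu$, and let $\cF$ be the $\sigma$-field generated
by the $\eta_k$. Start with $n$ particles. In round
$k=1,2,\ldots$ every particle present tosses a coin that shows a
head with probability $1-\eta_k$, all tosses being independent
given $\cF$. The particles with heads, if any, are replaced by a
single particle. Playing the rounds at the epochs of an
independent unit Poisson process gives the rates (\ref{rates}). A
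round with at least two heads is a collision. Any other round is
called {\it idle}.

Put $\xi:=-\log\eta$, $\xi_k:=-\log\eta_k$, $S_0:=0$ and
$S_k:=\xi_1+\cdots+\xi_k$, and define
$$
N(t):=\min\{k\ge0:S_k\ge t\}=\#\{k\ge0:S_k<t\},\qquad U(t):=\me N(t).
$$
The function $U$ is finite, since $\mmp(S_k<t)\le e^t(\me\eta)^k$.
Restarting the walk at its first visit to $[x,x+1)$ gives
\begin{equation}\label{unit}
U(x+1)-U(x)\le U(1),\qquad x\in\mr.
\end{equation}
Cutting $(-\infty,t)$ into unit intervals, we obtain for every
nonincreasing function $h\ge0$
\begin{equation}\label{sum}
\me\sum_{0\le k<N(t)}h(t-S_k)\ \le\ U(1)\sum_{j\ge0}h(j).
\end{equation}

\begin{lemma}\label{L1}
For all $n\ge2$,
$$\me|X_n-N(\log n)|\le1+(5+\theta)\,U(1).$$
\end{lemma}
\begin{proof}
Write $t=\log n$ and $T=N(t)$, and note that $T$ is
$\cF$-measurable. Let $I$ be the number of idle rounds among the
first $T$, and $M_k$ the number of particles after round $k$.
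There are $T-I$ collisions in the first $T$ rounds and at most
$M_T-1$ afterwards, so
\begin{equation}\label{sandwich}
-I\ \le\ X_n-T\ \le\ M_T-1.
\end{equation}

A round leaves the particles with tails and at most one more.
Hence $\me(M_k|\cF)\le\eta_k\,\me(M_{k-1}|\cF)+1$. Iterating from
$M_0=e^t$ and using $S_T\ge t$, we get
$$
\me(M_T-1|\cF)\ \le\ e^{t-S_T}+\sum_{k=1}^{T-1}e^{-(S_T-S_k)}
\ \le\ 1+\sum_{0\le k<T}e^{-(t-S_k)}.
$$
By (\ref{sum}), $\me(M_T-1)\le1+2U(1)$.

Let $B_k$ be the number of initial particles that toss their first
head in round $k+1$. These particles have not merged before, so
the round can be idle only if $B_k\le1$. Given $\cF$, the variable
$B_k$ is binomial with parameters $n$ and
$q_k=e^{-S_k}(1-\eta_{k+1})$, whence
$$
\mmp(B_k\le1|\cF)\ \le\ \me\Big(\frac2{1+B_k}\,\Big|\,\cF\Big)
\ \le\ \frac2{nq_k}\ =\ \frac{2e^{-(t-S_k)}}{1-\eta_{k+1}}.
$$
Since $\{k<T\}=\{S_k<t\}$ and $\eta_{k+1}$ is independent of $S_k$,
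$$
\me I\le\me\sum_{0\le k<T}h(t-S_k),\qquad\text{where}\quad
h(x):=\me\min\Big(1,\frac{2e^{-x}}{1-\eta}\Big).
$$
Here $\sum_{j\ge0}h(j)\le1+\int_0^\infty h(x)\,{\rm d}x=2+\log2+\theta$.
By (\ref{sum}), $\me I\le(3+\theta)U(1)$, and the lemma follows
from (\ref{sandwich}).
\end{proof}

The estimate of $M_T$ is essentially the computation that opens
the proof of \cite[Lemma 2.2]{GIMoe}, where it is credited to
Iksanov and Terletsky \cite{IksTer}. There it is a step towards
controlling the coalescent at the time when the last initial
particle tosses its first head. Conditioning on $\cF$ to estimate
occupancy probabilities is familiar from the Bernoulli sieve
\cite{AIM,sieve}. The simplification here comes from
(\ref{sandwich}), which compares $X_n$ with $T$ itself.

The next lemma will show that a bounded error is negligible under
any scaling that produces a limit law.

\begin{lemma}\label{L2}
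As $t\to\infty$, $\sup_k\mmp(N(t)=k)\to0$. Consequently, whatever
the constants $b(t)$, the variables $N(t)-b(t)$ are not tight
along any sequence $t\to\infty$.
\end{lemma}
\begin{proof}
For every $A>0$,
$$\mmp(N(t)=k+1)\le\mmp(\xi>A)+\mmp(t-A\le S_k<t).$$
Since $\xi$ is non-degenerate, the standard bound for
concentration functions \cite[Chapter III]{Pet} gives
$\sup_x\mmp(x\le S_k\le x+A)=O(k^{-1/2})$. Thus the last term in
the display is small for large $k$, uniformly in $t$. For each
fixed $k$ it vanishes as $t\to\infty$. Now let $A\to\infty$.
\end{proof}

\section{Number of collisions}\label{NrCol}

We write $\Rightarrow$ for weak convergence, $L$ for a function
slowly varying at $\infty$, and $\gamma$ for Euler's constant. Put
$$
{\tt m}_1:=\me\xi,\qquad{\tt m}_2:={\rm Var}\,\xi,\qquad
\bar F(x):=\mmp(\xi>x),\qquad\mu(x):=\me\min(\xi,x).
$$

\begin{thm}\label{main}
The following are equivalent.
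\begin{enumerate}
\item[\rm(i)] For some $a_n>0$ and $b_n\in\mr$ we have
$(X_n-b_n)/a_n\Rightarrow Z$, where $Z$ is finite and
non-degenerate.
\item[\rm(ii)] Either $\xi$ is in the domain of attraction of a
stable law, or $\bar F$ is slowly varying at $\infty$.
\end{enumerate}
Under {\rm(ii)}, the constants and the limit can be taken as follows.
\begin{enumerate}
\item[\rm(1)] Let ${\tt m}_2<\infty$. Then
$b_n={\tt m}_1^{-1}\log n$,
$a_n=({\tt m}_1^{-3}{\tt m}_2\log n)^{1/2}$, and $Z$ is standard
normal.
\item[\rm(2)] Let ${\tt m}_2=\infty$ and
$\me\xi^21_{\{\xi\le x\}}\sim L(x)$, and let $c_k\to\infty$
satisfy $kL(c_k)\sim c_k^2$. Then $b_n={\tt m}_1^{-1}\log n$,
$a_n={\tt m}_1^{-3/2}c_{[\log n]}$, and $Z$ is standard normal.
\item[\rm(3)] Let $\bar F(x)\sim x^{-\alpha}L(x)$ with
$1<\alpha<2$, and let $c_k\to\infty$ satisfy
$kL(c_k)\sim c_k^\alpha$. Then $b_n={\tt m}_1^{-1}\log n$,
$a_n={\tt m}_1^{-(\alpha+1)/\alpha}c_{[\log n]}$, and
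$$
\me e^{iuZ}=\exp\{-|u|^\alpha\Gamma(1-\alpha)
(\cos(\pi\alpha/2)+i\sin(\pi\alpha/2)\,{\rm sgn}\,u)\}.
$$
\item[\rm(4)] Let $\bar F(x)\sim x^{-1}L(x)$, with ${\tt m}_1$
finite or infinite. Let $c(x)\to\infty$ satisfy
$xL(c(x))\sim c(x)$, put $\psi(x):=x\mu(c(x))$, and choose
$b(t)\to\infty$ so that
\begin{equation}\label{center}
\psi(b(t))=t+(\gamma+o(1))\,c(b(t)).
\end{equation}
Then $b_n=b(\log n)$, $a_n=b_nc(b_n)/\log n$, and
$$\me e^{iuZ}=\exp\{-|u|(\pi/2-i\log|u|\,{\rm sgn}\,u)\}.$$
\item[\rm(5)] Let $\bar F(x)\sim x^{-\alpha}L(x)$ with
$0\le\alpha<1$. Then $b_n=0$, $a_n=(\log n)^\alpha/L(\log n)$, and
$Z$ has the scaled Mittag-Leffler law (exponential for $\alpha=0$)
given by
$$
\me Z^r=\frac{r!}{\Gamma(1-\alpha)^r\,\Gamma(1+r\alpha)},\qquad r=1,2,\ldots
$$
\end{enumerate}
\end{thm}

\begin{proof}
For $t>0$ put $n(t):=\lceil e^t\rceil$, so that
$t\le\log n(t)<t+1$ and $n(\log k)=k$. By Lemma \ref{L1} and
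(\ref{unit}),
$$\sup_{t>0}\me|X_{n(t)}-N(t)|<\infty.$$
Suppose that one of the variables $(X_{n(t)}-b(t))/a(t)$ and
$(N(t)-b(t))/a(t)$ has a finite weak limit as $t\to\infty$. Then
$a(t)\to\infty$, since otherwise $N(t)-b(t)$ would be tight along
a sequence, contrary to Lemma \ref{L2}. Hence the other variable
has the same limit. The theorem is therefore equivalent to the
same statement with $N(t)$ in place of $X_n$ and $t$ in place of
$\log n$. That statement is the classical limit theorem for
passage times, Proposition \ref{renewal} below.
\end{proof}

\noindent{\bf Remark.} The statement differs from the one printed
in \cite{GIMoe} in three places. None of them affects the
equivalence of (i) and (ii).

(a) In case (2), the truncated second moment is written in
\cite{GIMoe} as an integral against $\nu$. The law of $\eta$ is
meant, as in \cite[Theorem 2.1(b)]{GINR}.

(b) In case (4), \cite{GIMoe} admits every $b$ with
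$\psi(b(t))\sim b(\psi(t))\sim t$. This is too wide a class.
Indeed, $a_n=o(b_n)$, so $b_n+a_n$ would be admitted along with
$b_n$, and it shifts the limit. Condition (\ref{center}) selects
asymptotic inverses of $\psi$ for which the printed conclusion holds.

(c) The case $\alpha=1$, ${\tt m}_1<\infty$ is placed in
\cite{GIMoe} under (3), where the characteristic function is then
undefined. We treat it under (4). The scaling
$a_n\sim{\tt m}_1^{-2}c(\log n)$ is the printed one, but the
centering ${\tt m}_1^{-1}\log n$ fails. With $b=b(t)$, we have by
(\ref{center}) and \cite[Proposition 1.5.9b]{BGT}
$$
\frac{{\tt m}_1b-t}{c(b)}
=\frac{1+o(1)}{L(c(b))}\int_{c(b)}^\infty\bar F(y)\,{\rm d}y+O(1)\to\infty,
$$
so that $(X_n-{\tt m}_1^{-1}\log n)/a_n\to\infty$ in probability.

\begin{example}\rm
Let $\nu$ give mass $1/2$ to each of the points $1/2$ and $3/4$.
This lattice case is excluded in \cite{GIMoe}. Here
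${\tt m}_1=\frac32\log2$ and ${\tt m}_2=\frac14(\log2)^2$, so
$(X_n-\frac23\log_2n)/(\frac2{27}\log_2n)^{1/2}$ is asymptotically
standard normal.
\end{example}

\section{Passage times}\label{Passage}

This section concerns only the random walk. Its result is known;
see \cite{Fel49,DK,Bing} and the summary in
\cite[Proposition A.1]{GINR}. The main tools are also old. The
inversion of limit theorems for sums goes back to Feller
\cite{Fel49}. The method of moments in case (5), and the use of an
exponential level in Step 2 below, are due to Darling and Kac
\cite{DK}.

\begin{assertion}\label{renewal}
Let $\xi$ be positive and non-degenerate. Then Theorem \ref{main}
holds with $X_n$, $\log n$, $a_n$, $b_n$ replaced by $N(t)$, $t$,
$a(t)$, $b(t)$, where $t\to\infty$.
\end{assertion}

Write $S_y:=S_{[y]}$ for real $y\ge0$, so that
$\{N(t)>y\}=\{S_y<t\}$, and put $p(t):=1-\me e^{-\xi/t}$. We use
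two groups of textbook facts.

\smallskip\noindent
(A) {\it Sums} \cite[Section XVII.5]{Fel}. A non-degenerate weak
limit of the centered and scaled sums $S_k$ is stable. Such a
limit exists if and only if $\me\xi^21_{\{\xi\le x\}}$ varies
slowly or $\bar F$ varies regularly with index in $(-2,0)$. Thus
(ii) holds exactly when one of the cases (1)--(5) occurs. Put
$\alpha=2$ in cases (1) and (2), and $c_k=({\tt m}_2k)^{1/2}$ in
case (1). In cases (1)--(4), $c$ varies regularly with index
$1/\alpha$. In cases (1)--(3),
$({\tt m}_1k-S_k)/c_k\Rightarrow Z$, with $Z$ as in Theorem
\ref{main}. In case (4), $(S_x-\psi(x))/c(x)$ converges to the law
with log-characteristic function
$$
\int_0^\infty\big(e^{iuy}-1-iu\min(y,1)\big)\frac{{\rm d}y}{y^2}
=-\frac\pi2|u|-iu\log|u|-i\gamma u,
$$
that is, $(\psi(x)-\gamma c(x)-S_x)/c(x)\Rightarrow Z$.

\smallskip\noindent
(B) {\it Karamata's theorems} \cite[Theorem 1.7.1, Corollary
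8.1.7, Proposition 1.5.9a]{BGT}. If the Laplace transform of a
measure on $[0,\infty)$, taken at $1/t$, varies regularly in $t$
with index $\rho\ge0$, then it is asymptotic to $\Gamma(1+\rho)$
times the mass of $[0,t)$. For $0\le\alpha<1$, the function $p$
varies regularly with index $-\alpha$ if and only if $\bar F$
does, and then $p(t)\sim\Gamma(1-\alpha)\bar F(t)$. It varies
regularly with index $-1$ if and only if $\mu$ varies slowly, and
then $p(t)\sim\mu(t)/t$. In case (4), $\mu$ varies slowly and
$L=o(\mu)$.

\begin{lemma}\label{L3}
Suppose $\mu$ varies slowly. Let the positive numbers $t,a,b,c$
depend on a parameter in such a way that $c\to\infty$ and
$a\sim c/\mu(c)$. Then $S_{xa}/c\to x$ in probability for each
$x\ge0$. If also $a=o(b)$, then for any random variable $Z$
$$
\frac{N(t)-b}a\Rightarrow Z\qquad\text{if and only if}\qquad
\frac{t-S_b}c\Rightarrow Z.
$$
\end{lemma}
\begin{proof}
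By (B), $a\,p(c/s)\to s$ for $s>0$. So if $k=xa+O(1)$, then
$\me e^{-sS_k/c}=(1-p(c/s))^k\to e^{-sx}$. This proves the first
claim. It also shows that $D_x:=(S_{b+xa}-S_b)/c\to x$ in
probability for every real $x$. The second claim follows because
$$\{(N(t)-b)/a>x\}=\{S_{b+xa}<t\}=\{(t-S_b)/c>D_x\}.$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{renewal}: the five cases]
In cases (1)--(3), apply Lemma \ref{L3} and (A) with
$b=t/{\tt m}_1$, $c=c_{[b]}$ and
$a={\tt m}_1^{-1-1/\alpha}c_{[t]}\sim c/{\tt m}_1$.

In case (4), replacing $c$ by an equivalent continuous function
changes $\psi$ by $o(c)$. So (\ref{center}) can be solved by the
intermediate value theorem. Since
$c(x)/\psi(x)\sim L(c(x))/\mu(c(x))\to0$, every solution has
$\psi(b)\sim t$. Hence $a=bc(b)/t$ satisfies
$a\sim c(b)/\mu(c(b))$ and $a=o(b)$, and Lemma \ref{L3} and (A)
apply with $c=c(b)$.

In case (5), for $r=1,2,\ldots$ the function
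$$
x\mapsto\me\binom{N(x)+r-1}r=\sum_{k\ge0}\binom{k+r-1}{r-1}\mmp(S_k<x)
$$
has Laplace--Stieltjes transform $p(t)^{-r}$ at $1/t$. By (B),
$\me(\bar F(t)N(t))^r$ tends to the stated value of $\me Z^r$.
These moments are $O(C^rr!)$ for some $C$, so they determine the law.
\end{proof}

\begin{proof}[Proof of Proposition \ref{renewal}: {\rm(i)} implies {\rm(ii)}]
Assume that $(N(t)-b(t))/a(t)\Rightarrow Z$, with $Z$ non-degenerate.

\smallskip\noindent
{\it Step 1: $Y_t:=N(t)/U(t)$ converges weakly.} We have
$$\me N(t)^2\le2\sum_{j\le k}\mmp(S_j<t,\ S_k-S_j<t)=2U(t)^2.$$
So the $Y_t$ are uniformly integrable, and any weak limit $Y$
along a sequence $t\to\infty$ has mean $1$. We claim that either
$Y=1$ a.s.\ or $0$ lies in the support of $Y$.

Suppose that $Y>\delta>0$ a.s., and write $N=N(t)$, $U=U(t)$.
Along the sequence, $\mmp(S_{\delta U}<t)\to1$. Fix an integer
$r\ge1$. The number of steps exceeding $t/r$ among the first
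$[\delta U]$ is binomial, and it is less than $r$ with probability
tending to $1$. Since $U\to\infty$, the Poisson limit theorem
forces $U\bar F(t/r)\to0$. Now truncate the steps at $t$, which
does not change $N$, and mark the truncated quantities by a prime.
Wald's identity gives $\mu(t)U=\me S_N'\le2t$, whence
$$
U\,\me(\xi')^2\le(t/r)\mu(t)U+t^2U\bar F(t/r)\le(2/r+o(1))\,t^2.
$$
As $r$ is arbitrary, $U\,\me(\xi')^2=o(t^2)$. By Wald's
identities, this quantity bounds both $\me(S_N'-\mu(t)N)^2$ and
$\me\sum_{k\le N}(\xi_k')^2\ge\me(S_N'-t)^2$. Thus
$\mu(t)N/t\to1$ in $L^2$, and $Y=1$. The claim is proved.

By convergence of types, a non-degenerate $Y$ is distributed as
$AZ+B$ with $A>0$. Its mean is $1$ and its support begins at $0$,
which determines $A$ and $B$. So there are at most two limit laws,
and they give different limits of $v(t):=\me|Y_t-1|$. By
(\ref{unit}), $|v(t+s)-v(t)|\le2U(1)/U(t)\to0$ for $0\le s\le1$.
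The limit points of $v$ therefore form an interval. Hence only one
limit law occurs, say $Y_t\Rightarrow Y$.

\smallskip\noindent
{\it Step 2: $p$ varies regularly.} Let $\cE$ be a standard
exponential variable, independent of the walk and of $Y$. Since
$\mmp(N(t\cE)>k)=(1-p(t))^k$, the variable $p(t)N(t\cE)$ has mean
$1$ and converges weakly to $\cE$. The functions
$f_t(u):=p(t)U(tu)$ are nondecreasing and $\me f_t(\cE)=1$, so
$f_t(u)\le e^u$. Let $f$ be a limit of $f_t$ along a sequence, as
given by Helly's theorem. Since $p(t)N(tu)=f_t(u)Y_{tu}$,
conditioning on $\cE$ shows that $f(\cE)Y$ has the law of $\cE$.
Both factors are then a.s.\ positive, and
$$\me f(\cE)^{is}\;\me Y^{is}=\Gamma(1+is)\ne0,\qquad s\in\mr.$$
This determines the law of $f(\cE)$, and with it the monotone
function $f$ off a countable set. Hence, as $t\to\infty$,
$p(t/u)U(t)\to f(u)\in(0,\infty)$ for all but countably many
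$u>0$. Taking ratios for two values of $u$ shows that the monotone
function $p$ varies regularly \cite[Section VIII.8]{Fel}. Its
index $-\alpha$ lies in $[-1,0]$, because $p(t)$ decreases and
$tp(t)$ increases. If $\alpha<1$, then (B) puts us in case (5),
and (ii) holds.

\smallskip\noindent
{\it Step 3: the case $\alpha=1$.} Now $\mu$ varies slowly. The
first claim of Lemma \ref{L3}, with $c=t$, gives
$\mu(t)N(t)/t\to1$ in probability. Since $Z$ is non-degenerate, it
follows that $b(t)\sim t/\mu(t)$ and $a(t)=o(b(t))$. By Lemma
\ref{L2}, $a(t)\to\infty$. Hence (\ref{unit}) and convergence of
types give $b(j+1)-b(j)=o(a(j))$.

For a large integer $k$, let $t_k$ be the largest integer $j$ with
$b(j)\le k$. Then $t_k\to\infty$ and $k-b(t_k)=o(a(t_k))$, so
$(N(t_k)-k)/a(t_k)\Rightarrow Z$. The function $x/\mu(x)$ is
continuous and tends to infinity, so we can choose $c_k\to\infty$
with $c_k/\mu(c_k)=a(t_k)$. Lemma \ref{L3} yields
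$(t_k-S_k)/c_k\Rightarrow Z$. By (A), $\xi$ is in the domain of
attraction of a stable law.
\end{proof}

\end{document}
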